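\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumitem}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Coexp}{Coexp}
\newcommand{\git}{/\!\!/}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bU}{{\mathbf{U}}}
\newcommand{\bR}{{\mathbf{R}}}
\newcommand{\bS}{{\mathbf{S}}}
\newcommand{\bH}{{\mathbf{H}}}
\newcommand{\fg}{{\mathfrak{g}}}
\newcommand{\fh}{{\mathfrak{h}}}
\newcommand{\ft}{{\mathfrak{t}}}
\newcommand{\fz}{{\mathfrak{z}}}
\newcommand{\fL}{{\mathfrak{L}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\red}{{\mathrm{red}}}

\begin{document}

\title{A short proof of the splitting theorem for polar discriminants}
\author{Claude}
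\date{Autonomous unpublished manuscript}

\begin{abstract}
Benedetti, Faenzi and Marchesi showed that the logarithmic derivations
of the discriminant of a stable polar representation split into a
vertical part and a free part, provided that a certain restriction map
is surjective. We give a short proof of their theorem by restricting
vector fields to a Cartan subspace. An induction on the dimension of
this subspace then shows that the surjectivity hypothesis always holds
and that the splitting is canonical. Their freeness theorem and their
Saito matrices for stable gradings follow quickly, also for groups that
are not semisimple.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, the ground field \(\kk\) is algebraically closed and has
characteristic zero. Let \(V\) be a vector space of dimension \(\ell\)
and put \(\bU=\kk[V]\). For \(0\ne F\in\bU\), the \emph{logarithmic
derivations} of \(F\) are the derivations \(\vartheta\) of \(\bU\) with
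\(\vartheta(F)\in F\bU\). They form a module \(\Der_\bU(-\log F)\), and
the divisor of \(F\) is called \emph{free} when this module is free
\cite{Saito}. Reflection arrangements and discriminants of finite
reflection groups are classical examples, see \cite[Chapter~6]{OT}.

The polar representations of Dadok and Kac \cite{DK} link these examples
to reductive groups. Let a reductive group \(G\), with Lie algebra
\(\fg\), act linearly on \(V\), and let \(\chi:V\to V\git G\) be the
quotient map. For \(v\in V\) put
\(\fh_v=\{x\in V\mid \fg\cdot x\subseteq\fg\cdot v\}\).
If \(G\cdot v\) is closed and \(\dim\fh_v=\dim V\git G\), then
\(\fh=\fh_v\) is a \emph{Cartan subspace} and \(V\) is \emph{polar}.
One calls \(V\) \emph{stable} if its general orbits are closed.
The Weyl group \(W=N_G(\fh)/Z_G(\fh)\) is finite and, with
\(\bS=\kk[\fh]\), restriction identifies \(\bR=\bU^G\) with \(\bS^W\).

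To define the discriminant one needs \(W\) to be generated by
pseudo-reflections. This is automatic for connected \(G\), and we assume
it unless the contrary is stated. Let \(H_j=\ker(\delta_j)\) be the
reflecting hyperplanes and let \(m_j\) be the order of the subgroup of
\(W\) fixing \(H_j\) pointwise. The \emph{polar discriminant}
\(\Delta\in\bU^G\) is the invariant whose restriction to \(\fh\) is
\[
\delta=\prod_j\delta_j^{m_j}.
\]
We write \(\Coexp(V)\) for the multiset of coexponents of \(W\), and
\(\Der_\bU^\chi\) for the module of \emph{vertical} derivations, which are
those that vanish on \(\bR\). The purpose of this note is to prove the
following result.

\begin{theorem}\label{thm:main}
Let \(V\) be a stable polar representation of \(G\), and let \(v\in\fh\)
be general.
\begin{enumerate}[label=\roman*)]
\item The \(\bR\)-module \(\Der_\bU^G\) is free of rank \(\dim V^{G_v}\).
\item One has
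\(\Der_\bR(-\log\delta)\otimes_\bR\bU\simeq\bigoplus_{c\in\Coexp(V)}\bU(-c)\).
\item Restriction to \(\bR\) is a surjection
\(\pi_G:\Der_\bU^G\to\Der_\bR(-\log\delta)\). It is bijective if and only
if \(\fh=V^{G_v}\).
\item There is a canonical decomposition, graded and \(G\)-equivariant,
\[
\Der_\bU(-\log\Delta)\simeq
\Der_\bU^\chi\oplus\bigl(\Der_\bR(-\log\delta)\otimes_\bR\bU\bigr).
\]
\end{enumerate}
\end{theorem}

This contains the main theorem of Benedetti, Faenzi and Marchesi
\cite[Theorem~1.1]{BFM}, where the surjectivity of \(\pi_G\) is a
hypothesis and the splitting depends on a choice. Their proof starts from
the cofreeness theorem of \cite{DK} and builds an equivariant
factorization \(\bU\simeq\bR\otimes\mathbf{E}\). It then identifies
\(\mathbf{E}\) with \(\kk[G/G_v]\) through the general scheme-theoretic
fibre of \(\chi\), and applies Frobenius reciprocity.

We replace this chain by one observation: an invariant vector field is
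determined by its restriction to \(\fh\), and its value at \(v\) can be
any vector of \(V^{G_v}\). Cofreeness and the description of
\(\Der_\bR(-\log\delta)\), both quoted in \cite{BFM}, are proved here in a
few lines. We keep two elementary steps of \cite{BFM}, namely the
projection onto \(\fh\) and the extension of scalars from \(\bR\) to
\(\bU\). No result of that paper is assumed.

The surjectivity of \(\pi_G\) is a separate matter. We deduce it from
Theorem~\ref{thm:extension}, which says that every \(W\)-equivariant
polynomial map \(\fh\to\fh\) extends to a \(G\)-equivariant polynomial map
\(V\to V\). Several cases of surjectivity were known. For orthogonal
polar representations one can use gradients of invariants, see
\cite[\S5]{BFM}, and \cite{Schwarz} for a much more general lifting
theorem in the orthogonal setting. For \(\dim\fh=1\), and for visible
stable polar representations with finite generic stabilizer, it follows
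from the work of Bulois, Lehn, Lehn and Terpereau
\cite[\S3 and Theorem~1.2]{BLLT}, by taking invariants of
\(V\oplus V^\vee\) that are linear in the second variable. Related
extension theorems appear in \cite{Michor,Mendes} for compact groups and
in \cite{Broer,Pan02} for covariants. Passing to slices, as we do, is a
standard method for polar representations, used for instance in
\cite{DK,BLLT,BLNS}.

The other two theorems stated in the introduction of \cite{BFM} also get
short proofs. Call \(V\) \emph{visible} if each fibre of \(\chi\) is a
finite union of orbits. Let \(\psi:\fg\otimes\bU(-1)\to\Der_\bU\) send a
polynomial map \(a:V\to\fg\) to the vector field
\(x\mapsto a(x)\cdot x\).

\begin{theorem}\label{thm:free}
If \(V\) is visible, stable and polar, with finite generic stabilizer,
then \(\psi\) is an isomorphism onto \(\Der_\bU^\chi\). Hence
\[
\Der_\bU(-\log\Delta)\simeq
\fg\otimes\bU(-1)\oplus\bigoplus_{c\in\Coexp(V)}\bU(-c).
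\]
\end{theorem}

For a stable periodic grading, Theorem~\ref{thm:saito} gives an explicit
basis of this module and a determinantal formula for the reduced
discriminant. For semisimple \(G\) we recover
\cite[Theorems~1.2 and~1.3]{BFM}.

The note is organized as follows. Section~\ref{sec:prelim} contains the
background on polar representations and reflection groups.
In \S\ref{sec:discriminants} we prove the theorem of \cite{BFM} under its
original hypothesis, and in \S\ref{sec:lifting} we remove that
hypothesis. The applications are in \S\ref{sec:applications}.

\section{Preliminary results}\label{sec:prelim}

We regard an element of \(\Der_\bU=\bU\otimes V\) as a polynomial map
\(\eta:V\to V\), acting on functions by \(\eta(f)(x)=d_xf(\eta(x))\) and
graded by its polynomial degree. Then \(\Der_\bU^G\) consists of the
equivariant maps. The same conventions apply to \(\Der_\bS\) and
\(\Der_\bS^W\).

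\subsection{Polar representations}\label{sec:polar}

This subsection makes no assumption on \(W\). We use the following facts
from \cite[\S2]{DK}, see also \cite[\S\S3--4]{BLLT}. They are proved there
over \(\mathbb C\) and pass to \(\kk\) by the Lefschetz principle.
Part~\ref{DK:slice} is needed only in \S\ref{sec:lifting}.

\begin{theorem}[Dadok--Kac]\label{thm:DK}
Let \(V\) be a polar representation of a reductive group \(G\), possibly
disconnected, with Cartan subspace \(\fh\).
\begin{enumerate}[label=\alph*)]
\item\label{DK:chevalley} The points of \(\fh\) have closed orbits, \(W\)
is finite, and restriction is an isomorphism \(\bU^G\to\bS^W\).
\item\label{DK:stable} One has \(\fh\cap\fg\cdot\fh=0\), and \(V\) is
stable if and only if \(V=\fh\oplus\fg\cdot\fh\).
\item\label{DK:slice} For \(s\in\fh\), the group \(G_s\) is reductive and
\(\fg\cdot s\) has a \(G_s\)-invariant complement
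\(\Sigma\supseteq\fh\) in \(V\). The representation of \(G_s\) on
\(\Sigma\) is polar, with Cartan subspace \(\fh\).
\end{enumerate}
\end{theorem}

From now on \(V\) is stable and polar, \(n=\dim\fh\) and \(Z=Z_G(\fh)\).
Let \(\fh^\circ\) be the set of \(v\in\fh\) that have trivial stabilizer
in \(W\) and satisfy \(\fg\cdot v=\fg\cdot\fh\). It is a dense open cone
in \(\fh\). For \(v\in\fh^\circ\) we have \(\fh_v=\fh\). As
\(g\cdot\fh_v=\fh_{gv}\), it follows that
\begin{equation}\label{eq:normalizer}
v\in\fh^\circ\ \text{ and }\ gv\in\fh^\circ
\quad\Longrightarrow\quad g\in N_G(\fh).
\end{equation}
In particular \(G_v=Z\) for all \(v\in\fh^\circ\). Since
\(\fg\cdot v+\fh=V\), the action map \(G\times\fh^\circ\to V\) is smooth.
Its image \(V^\circ\) is therefore open and dense.

\subsection{Complex reflection groups}\label{sec:reflection}

We need three classical facts, for which we refer to \cite{LT}.
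First, \(\bR=\kk[f_1,\dots,f_n]\), with \(f_i\) homogeneous and
algebraically independent. Second, the Jacobian of the \(f_i\) on \(\fh\)
is a non-zero scalar multiple of \(\prod_j\delta_j^{m_j-1}\). Third,
\(\bS\simeq\bR\otimes\bH\), where \(\bH\) is a graded copy of the regular
representation of \(W\). Thus, for a finite-dimensional \(W\)-module
\(M\), the \(\bR\)-module \((\bS\otimes M)^W\) is graded free of rank
\(\dim M\).

Taking \(M=\fh\), we fix a homogeneous basis \(\tau_1,\dots,\tau_n\) of
\(\Der_\bS^W\). Its degrees \(c_1,\dots,c_n\) are by definition the
coexponents. The next two lemmas are known, see
\cite[Theorem~2.10]{DK} and \cite[Chapter~6]{OT}.

\begin{lemma}\label{lem:cofree}
The \(\bR\)-module \(\bU\) is free.
\end{lemma}

\begin{proof}
Let \(y_1,\dots,y_{\ell-n}\) be linear equations of \(\fh\) in \(V\). The
\(\ell\) forms \(f_i,y_k\) have no common zero except the origin, so they
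are a homogeneous system of parameters. Being Cohen--Macaulay, \(\bU\) is
free over the polynomial ring \(\bR[y_1,\dots,y_{\ell-n}]\), hence over
\(\bR\).
\end{proof}

\begin{lemma}\label{lem:branch}
Restriction to \(\bR\) identifies \(\Der_\bS^W\) with
\(\Der_\bR(-\log\delta)\).
\end{lemma}

\begin{proof}
A derivation \(\tau\) of \(\bR\) extends uniquely to the fraction field of
\(\bS\), and the extension is \(W\)-invariant. We must show that this
rational vector field is polynomial exactly when \(\tau(\delta)/\delta\)
is. By Cramer's rule and the Jacobian formula, \(\tau\) has poles only
along the \(H_j\), of order less than \(m_j\).

Fix \(j\). Choose coordinates \(x_1=\delta_j,x_2,\dots,x_n\) in which a
generator of the pointwise stabilizer of \(H_j\) is
\(\operatorname{diag}(\zeta,1,\dots,1)\), with \(\zeta\) of order \(m_j\).
This generator fixes \(a=\tau(x_1)/x_1\) and
\(\tau(x_2),\dots,\tau(x_n)\), so their orders along \(H_j\) are multiples
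of \(m_j\ge2\). Hence, at the generic point of \(H_j\), the functions
\(\tau(x_i)\) with \(i\ge2\) are regular, and \(\tau\) is regular if and
only if \(a\) is. Writing \(\delta=x_1^{m_j}u\), we have
\[
\frac{\tau(\delta)}{\delta}
=a\Bigl(m_j+\frac{x_1\partial_1u}{u}\Bigr)
+\sum_{i\ge2}\tau(x_i)\frac{\partial_iu}{u}.
\]
Both \(u\) and the bracket are units at that point. So
\(\tau(\delta)/\delta\) too is regular there if and only if \(a\) is.
\end{proof}

\section{Polar discriminants}\label{sec:discriminants}

The following statement gives the theorem of \cite{BFM}: if \(\pi_G\) is
surjective, then derivations \(\eta_i\) as in part~\ref{it:split} exist.

\begin{theorem}\label{thm:conditional}
Let \(V\) be a stable polar representation of \(G\).
\begin{enumerate}[label=\roman*)]
\item\label{it:rank} The \(\bR\)-module \(\Der_\bU^G\) is free of rank
\(\dim V^Z\).
\item\label{it:coexp} The \(\tau_i|_\bR\) form a \(\bU\)-basis of
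\(\Der_\bR(-\log\delta)\otimes_\bR\bU\), of degrees \(c_1,\dots,c_n\).
\item\label{it:image} The map \(\pi_G:\eta\mapsto\eta|_\bR\) sends
\(\Der_\bU^G\) into \(\Der_\bR(-\log\delta)\). It is injective if
\(\fh=V^Z\).
\item\label{it:split} If \(\eta_1,\dots,\eta_n\in\Der_\bU^G\) satisfy
\(\eta_i|_\bR=\tau_i|_\bR\), then they are independent over \(\bU\) and
\[
\Der_\bU(-\log\Delta)=\Der_\bU^\chi\oplus\bigoplus_{i=1}^n\bU\eta_i.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
\ref{it:rank} An equivariant map \(V\to V\) sends \(\fh\) into \(V^Z\). It
is determined by its restriction to \(\fh\), because \(V^\circ\) is dense.
This gives an \(\bR\)-linear injection
\begin{equation}\label{eq:restriction}
\Der_\bU^G\hookrightarrow(\bS\otimes V^Z)^W .
\end{equation}
So \(\Der_\bU^G\) is finitely generated, of rank at most \(\dim V^Z\). The
Reynolds operator makes it a direct summand of \(\bU\otimes V\), which is
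\(\bR\)-free by Lemma~\ref{lem:cofree}. It is thus graded and projective,
hence free.

Now take \(v\in\fh^\circ\) and \(w\in V^Z\). The map \(gv\mapsto gw\) is
regular and equivariant on the closed orbit \(G\cdot v\simeq G/Z\).
Extending it to \(V\) and applying the Reynolds operator, we get
\(\eta\in\Der_\bU^G\) with \(\eta(v)=w\). The values at \(v\) of a basis of
\(\Der_\bU^G\) therefore span \(V^Z\), and the rank is at least
\(\dim V^Z\).

\ref{it:coexp} This follows from Lemma~\ref{lem:branch}.

\ref{it:image} The projection \(p:V\to\fh\) along \(\fg\cdot\fh\) commutes
with \(N_G(\fh)\). So, for \(\eta\in\Der_\bU^G\), the map
\(\tau=p\circ\eta|_\fh\) lies in \(\Der_\bS^W\). For \(f\in\bR\) and
\(v\in\fh^\circ\), the form \(d_vf\) vanishes on
\(\fg\cdot v=\fg\cdot\fh\). Hence \(\eta|_\bR=\tau|_\bR\), which is
logarithmic by Lemma~\ref{lem:branch}. If \(\fh=V^Z\), that lemma
identifies \(\pi_G\) with the injection \eqref{eq:restriction}.

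\ref{it:split} Let \((u_\alpha)\) be an \(\bR\)-basis of \(\bU\). For
\(\vartheta\in\Der_\bU\), write uniquely
\(\vartheta|_\bR=\sum_\alpha u_\alpha\vartheta_\alpha\) with
\(\vartheta_\alpha\in\Der_\bR\). The sum is finite because \(\bR\) is
finitely generated. Then \(\vartheta(\Delta)\in\Delta\bU\) if and only if
\(\vartheta_\alpha(\delta)\in\delta\bR\) for every \(\alpha\). By
Lemma~\ref{lem:branch}, this holds if and only if
\(\vartheta|_\bR=\sum_ib_i\,\tau_i|_\bR\) for some \(b_i\in\bU\), and the
\(b_i\) are then unique. The last equality says precisely that
\(\vartheta-\sum_ib_i\eta_i\) is vertical.
\end{proof}

\section{Lifting invariant derivations}\label{sec:lifting}

A field in \(\Der_\bS^W\) has an obvious rational extension to \(V\). If
\(n\ge2\), a divisor of poles would meet \(\fh\) away from the origin,
where a slice reduces the question to a smaller Cartan subspace. In the
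next theorem \(W\) need not be a reflection group.

\begin{theorem}\label{thm:extension}
Let \(V\) be a stable polar representation of a reductive group \(G\).
Every \(\tau\in\Der_\bS^W\) is the restriction to \(\fh\) of a unique
\(\tilde\tau\in\Der_\bU^G\).
\end{theorem}

\begin{proof}
Uniqueness holds because \(V^\circ\) is dense. For existence we use
induction on \(n\), the case \(n=0\) being trivial. We may assume that
\(\tau\) is homogeneous.

Let \(n=1\). If \(\deg\tau>0\), then \(\tau(x)=f(x)\,x\) with
\(f\in\bS^W=\bU^G\), and the same formula defines \(\tilde\tau\). If
\(\deg\tau=0\), then \(\tau\) is a vector of \(\fh^W\), and it suffices to
see that \(\fh^W=V^G\). By Theorem~\ref{thm:DK}\,\ref{DK:chevalley} every
closed orbit meets \(\fh\), so \(V^G\subseteq\fh^W\). Both spaces have the
dimension of the degree-one part of \(\bR\), so they are equal.

Let \(n\ge2\). By \eqref{eq:normalizer}, the formula
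\[
\tilde\tau(gv)=g\,\tau(v),\qquad g\in G,\ v\in\fh^\circ,
\]
defines a homogeneous equivariant map \(V^\circ\to V\). It is regular, by
descent along the smooth surjection \(G\times\fh^\circ\to V^\circ\). Write
\(\tilde\tau=P/q\) in lowest terms, with \(P\in\bU\otimes V\) and
\(q\in\bU\) homogeneous. If \(q\) is not constant, it vanishes at a
non-zero point of \(\fh\), since \(n\ge2\). So it is enough to prove that
\(\tilde\tau\) is regular at each \(s\in\fh\setminus\{0\}\).

Let \(\Sigma\) be the slice at \(s\) given by
Theorem~\ref{thm:DK}\,\ref{DK:slice}. For \(v\in\fh^\circ\) we have
\(G_v=Z\subseteq G_s\), so
\[
\dim(\fg_s\cdot v)=\dim(\fg\cdot v)-\dim(\fg\cdot s)=\dim\Sigma-n.
\]
By Theorem~\ref{thm:DK}\,\ref{DK:stable}, the representation \(\Sigma\) is
stable. Split it as \(\Sigma=\kk s\oplus\Sigma'\) under \(G_s\). The first
summand is trivial, so \(\Sigma'\) is again stable and polar, with Cartan
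subspace \(\fh'=\fh\cap\Sigma'\) of dimension \(n-1\). Its Weyl group
\(W'\) acts on \(\fh=\kk s\oplus\fh'\) by elements of \(W\) that fix \(s\).
Expand
\[
\tau(ts+y)=\sum_kt^k\bigl(a_k(y)\,s+\sigma_k(y)\bigr),
\qquad t\in\kk,\ y\in\fh'.
\]
The functions \(a_k\) are \(W'\)-invariant, and the maps
\(\sigma_k:\fh'\to\fh'\) are \(W'\)-equivariant. We extend the former to
\(\Sigma'\) by Theorem~\ref{thm:DK}\,\ref{DK:chevalley}, and the latter by
induction. The same expression then defines a \(G_s\)-equivariant
polynomial map \(\eta:\Sigma\to\Sigma\) that extends \(\tau\).

Consider \(\mu:G\times\Sigma\to V\), \((g,y)\mapsto gy\). We have
\(\tilde\tau(gy)=g\,\eta(y)\) for all \(g\in G\) and all \(y\) in
\(G_s\cdot\fh^\circ\), which is dense in \(\Sigma\) by stability. So
\(\tilde\tau\circ\mu\) is regular at \((1,s)\). In other words, \(q\)
divides \(P\) after pull-back along
\[
\cO_{V,s}\longrightarrow\cO_{G\times\Sigma,(1,s)}.
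\]
As \(\fg\cdot s+\Sigma=V\), the map \(\mu\) is smooth at \((1,s)\), so this
homomorphism is faithfully flat. Therefore \(q\) divides \(P\) over
\(\cO_{V,s}\), and \(\tilde\tau\) is regular at \(s\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since \(G_v=Z\), parts i) and ii) are contained in
Theorem~\ref{thm:conditional}. We have \(\tilde\tau|_\bR=\tau|_\bR\), so
\(\pi_G\) is surjective by Lemma~\ref{lem:branch}. We saw that it is
injective if \(\fh=V^Z\). Conversely, if it is bijective, then comparing
ranks gives \(\dim V^Z=n\), so \(\fh=V^Z\).

For iv), take \(\eta_i=\tilde\tau_i\) in Theorem~\ref{thm:conditional}.
These fields are homogeneous and invariant. The summand they span is
generated by all the invariant fields that map \(\fh\) into itself. It
involves no choice, since Cartan subspaces are conjugate
\cite[Theorem~2.3]{DK}.
\end{proof}

\begin{remark}
For \(\mathrm{SO}_2\) acting on \(\kk^2\), the rotation field is invariant
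and vertical. So \(\pi_G\) need not be injective for orthogonal \(V\), and
\cite[Proposition~5.4]{BFM} should be read as a surjectivity statement.
It is applied there to adjoint representations, for which
\(\fh=V^{G_v}\) does hold.
\end{remark}

\section{Applications to finite stabilizers and stable gradings}
\label{sec:applications}

\subsection{Actions with finite generic stabilizer}

Visibility is used only to bound the locus of infinite stabilizers, by
the same dimension count as in \cite[\S2]{BFM}.

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Here \(\dim G=\ell-n\). Let \(V'\supseteq V^\circ\) be the open set of
points with finite stabilizer. If \(\chi(x)=\chi(v)\) with
\(v\in\fh^\circ\), then \(v\) lies in the closure of \(G\cdot x\), so
\(x\in V'\). Thus \(\chi\) maps \(V\setminus V'\) into
\(\chi(\fh\setminus\fh^\circ)\), which has dimension at most \(n-1\). The
fibres of this map are finite unions of orbits of dimension at most
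\(\ell-n-1\). Hence \(V\setminus V'\) has codimension at least two.

The image of \(\psi\) is clearly vertical. Conversely, let
\(\vartheta\in\Der_\bU^\chi\). For \(x\in V^\circ\), the Jacobian formula
shows that \(d_x\chi\) has rank \(n\), so its kernel is \(\fg\cdot x\).
Thus \(\vartheta(x)\in\fg\cdot x\) on \(V^\circ\). The same holds on
\(V'\), where the spaces \(\fg\cdot x\simeq\fg\) form a subbundle of the
tangent bundle. Therefore \(\vartheta(x)=a(x)\cdot x\) for a unique
regular map \(a:V'\to\fg\). By the codimension bound, \(a\) extends to
\(V\). So \(\psi\) is an isomorphism onto \(\Der_\bU^\chi\), and
Theorem~\ref{thm:main} gives the rest.
\end{proof}

\subsection{Stable periodic gradings and Saito matrices}

Let \(\theta\) be an automorphism of order \(m\) of a connected semisimple
group \(L\) with Lie algebra \(\fL\). Fix a primitive \(m\)-th root of
unity \(\xi\) and let \(\fL_a\) be the \(\xi^a\)-eigenspace of \(\theta\).
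The representation of \(G=(L^\theta)^\circ\) on \(V=\fL_1\) is visible and
polar. Its closed orbits consist of semisimple elements of \(\fL\), and
\(\chi(e)=\chi(0)\) for every nilpotent \(e\in V\); see
\cite{Vinberg,DK}. The grading is called \emph{stable} if \(V\) is stable
with finite generic stabilizer.

Choose basic invariants \(\Phi_1,\dots,\Phi_r\) of \(\fL\), homogeneous of
degrees \(d_i\), with \(\Phi_i\circ\theta^{-1}=\xi^{a_i}\Phi_i\). Take
gradients with respect to a non-degenerate form invariant under \(L\) and
\(\theta\). Then
\(\nabla\Phi_i(\theta x)=\xi^{-a_i}\theta\,\nabla\Phi_i(x)\), and
homogeneity gives \(\nabla\Phi_i(V)\subseteq\fL_{d_i+a_i-1}\). Following
\cite{BFM}, put
\[
I_2=\{i\mid d_i+a_i\equiv2 \bmod m\},\qquad
\eta_i=(\nabla\Phi_i)|_V\in\Der_\bU^G\quad(i\in I_2).
\]
Let \(\Delta_\red\) be the product of the distinct irreducible factors of
\(\Delta\).

\begin{theorem}\label{thm:saito}
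For a stable grading, the images under \(\psi\) of a basis of \(\fg\),
together with the \(\eta_i\) for \(i\in I_2\), form a basis of
\(\Der_\bU(-\log\Delta)\). Their coefficient matrix has determinant
\(c\,\Delta_\red\) with \(c\in\kk^\times\). If \(G\) is semisimple, then
\(\Delta\) is reduced.
\end{theorem}

Write \(\fz(x)\) for the centralizer of \(x\) in \(\fL\), and call \(x\)
regular if \(\dim\fz(x)=r\). We use two theorems of Kostant
\cite{Kostant}. For regular \(x\), the vectors \(\nabla\Phi_i(x)\) form a
basis of \(\fz(x)\). For a principal \(\mathfrak{sl}_2\)-triple
\((e,h,f)\), the affine space \(e+\fz(f)\) meets each regular orbit exactly
once. The next lemma is known from \cite{Pan05,RLYG}. We recall the
argument, since \cite{RLYG} treats simple \(\fL\).

\begin{lemma}\label{lem:regular}
For a stable grading, every \(v\in\fh^\circ\) is regular and satisfies
\(\fz(v)\cap V=\fh\). Moreover, \(V\) contains a regular nilpotent element.
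\end{lemma}

\begin{proof}
The algebra \(\ft=\fz(v)\) is reductive and preserved by \(\theta\), and
\(\ft^\theta=\fg_v=0\). An automorphism of finite order of a non-zero
semisimple Lie algebra fixes a non-zero vector \cite{BM}. So \(\ft\) is
abelian, hence a Cartan subalgebra. From \(\fL=\ft\oplus[\fL,v]\) and
\([\fL,\ft]=[\fL,v]\) we get \(V=(\ft\cap V)\oplus\fg\cdot v\) and
\(\ft\cap V\subseteq\fh_v=\fh\). Thus \(\ft\cap V=\fh\).

Choose a pinning of \(\fL\) whose principal triple satisfies
\(v\in e+\fz(f)\). Let \(\theta'\) be the pinned automorphism in the outer
class of \(\theta\), composed with the inner automorphism that multiplies
each simple root vector by \(\xi\). Then \(\theta'e=\xi e\) and
\(\theta'f=\xi^{-1}f\), so \(\xi^{-1}\theta'\) preserves \(e+\fz(f)\). The
inner automorphism \(\theta'\theta^{-1}\) sends \(v\) to
\(\xi^{-1}\theta'v\in e+\fz(f)\), so it fixes \(v\). It therefore lies in
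the maximal torus \(T\) of the adjoint group with Lie algebra \(\ft\). As
\(\ft^\theta=0\), the endomorphism \(u\mapsto u\theta u^{-1}\theta^{-1}\)
of \(T\) is surjective. Hence \(\theta'=u\theta u^{-1}\) for some
\(u\in T\), and \(u^{-1}e\in V\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:saito}]
For \(v\in\fh^\circ\), the \(\nabla\Phi_i(v)\) form a basis of \(\fz(v)\)
made of eigenvectors of \(\theta\). So the \(\eta_i(v)\), \(i\in I_2\),
form a basis of \(\fz(v)\cap V=\fh\). Thus \(|I_2|=n\) and
\(\eta_i|_\fh\in\Der_\bS^W\). By Theorem~\ref{thm:extension},
\[
\eta_i=\sum_jA_{ij}\,\tilde\tau_j,
\]
with \(A_{ij}\in\bR\) homogeneous of degree \(d_i-1-c_j\). At a regular
nilpotent \(e\in V\) the \(\eta_i(e)\) are independent, so
\(\det A(0)=\det A(e)\ne0\). Being homogeneous, \(\det A\) is a non-zero
constant. The first assertion now follows from Theorem~\ref{thm:free} and
Theorem~\ref{thm:conditional}\,\ref{it:split}, applied to the
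\(\tilde\tau_j\).

Factor \(\Delta=\prod F_k^{e_k}\) into irreducibles. The function
\(\vartheta(\Delta)/\Delta=\sum e_k\vartheta(F_k)/F_k\) is polynomial
exactly when each summand is. So \(\Delta\) and \(\Delta_\red\) have the
same logarithmic derivations. By Saito's criterion \cite{Saito}, the
determinant of any basis of them is a unit times \(\Delta_\red\).

Finally, a connected semisimple group has no non-trivial characters, so
in that case each \(F_k\) lies in \(\bR\). Then \(F_k|_\fh\) is a
non-constant \(W\)-invariant factor of \(\delta\). It vanishes on some
\(H_j\), to an order divisible by \(m_j\). Since \(\delta\) vanishes there
to order \(m_j\), we get \(e_k=1\).
\end{proof}

\end{document}
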